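\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}
\newcommand\MP{\mathcal{M}}
\newcommand\Prob{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}

\begin{document}

\title{Counting structurally stable polynomials in the shift locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structurally stable polynomials of degree $d\geq 3$ whose critical points all escape to infinity fall into countably many topological conjugacy classes. We determine, up to a factor depending only on $d$, how many classes have a given generic vector of critical heights. In particular, the number of classes in which the lowest critical point needs $n$ iterates to pass the height of the highest is comparable to $d^{(d-2)n}\,2^{-\log^* n}$, where $\log^*$ is the iterated logarithm. In degree 3 we also prove that the ratio of consecutive counts tends to 3, as computations of DeMarco and Schiff suggested. The proofs measure the volumes of the twist tori that make up the fibers of the critical heights map.
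\end{abstract}

\maketitle

\section{Introduction}

This article concerns the number of dynamically distinct maps in the \emph{shift locus}, the set of polynomials $f:\C\to\C$ of degree $d$ whose critical points all lie in the basin of infinity $X(f)$. Any two such maps are topologically conjugate on their Julia sets. For $d\geq 3$ they need not be conjugate on the plane, and the structurally stable ones fall into infinitely many conjugacy classes. Branner and Hubbard described how these classes arise in degree 3 \cite{BH1, BH2}. DeMarco and Pilgrim identified them, in every degree, with the top-dimensional simplices of a locally finite complex \cite{DP1}, and later gave a procedure that counts the classes with prescribed combinatorial data \cite{DP3}. DeMarco and Schiff carried out the cubic enumeration by computer \cite{DS}. Their tables suggest that each new level multiplies the number of classes by a factor approaching 3.

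These procedures give no asymptotics. As far as we know, not even the exponential growth rate of the number of classes has been established in any degree. Calegari's related recursions \cite{Ca1, Ca2} count pieces of one-dimensional slices of the shift locus, and many such pieces may belong to one class. Here we find the order of magnitude of the number of classes in every degree, and we confirm the limiting ratio in degree 3.

\subsection{Classes with given critical heights}
Let $G_f(z)=\lim d^{-k}\log^+|f^k(z)|$ be the escape rate, or \emph{height}, of $z$. The critical heights map $\cG$ sends a point of the moduli space $\MP_d$ to the list of heights of its critical points, in decreasing order. Stretching rescales this list, so we normalize its first entry. A vector $h$ with
$$1=h_1>h_2>\cdots>h_{d-1}>0$$
is \emph{generic} if no ratio $h_i/h_j$, $i\neq j$, is an integer power of $d$. Its \emph{levels} are the integers $0=l_1<l_2\leq\cdots\leq l_{d-1}$ defined by
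$$1\leq d^{\,l_i}h_i<d.$$

Our starting point is \cite[Theorem 1.2]{DP1}: for generic $h$, the fiber $\cG^{-1}(h)$ is a finite union of $(d-1)$-dimensional tori, each torus is an orbit of the twist deformation, and the tori are exactly the topological conjugacy classes within the fiber. (Conjugacies preserve orientation.) Let $N(h)$ be the number of these tori.

Write $\log^* x$ for the number of times $\log_2$ must be applied to $x$ to reach a value $\leq 1$, and set
\begin{equation}\label{W}
W(h)=\prod_{i=1}^{d-2}2^{\,\log^* l_{d-1}-\log^* l_i}.
\end{equation}
The notation $A\asymp B$ means that $A/B$ is bounded above and below by positive constants depending only on $d$.

\begin{theorem}\label{thm:fiber}
For every $d\geq 3$ and every generic $h$,
$$N(h)\;\asymp\;\frac{d^{\,l_2+\cdots+l_{d-1}}}{W(h)}.$$
\end{theorem}

\subsection{Classes of given depth}
The structurally stable maps in the shift locus are those with generic heights, up to scale \cite{McS}. The levels are constant on each stable conjugacy class, and we call $l_{d-1}$ the \emph{depth} of the class. Let $B_d(n)$ be the number of classes of depth $n$.

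\begin{theorem}\label{thm:depth}
For every $d\geq 3$ and $n\geq 1$,
$$B_d(n)\;\asymp\; d^{(d-2)n}\;2^{-\log^* n}.$$
\end{theorem}

\noindent
Thus the exponential growth rate is $(d-2)\log d$. Nevertheless $B_d(n)/d^{(d-2)n}$ tends to $0$, far too slowly for any computation to detect. In degree 3 we obtain more.

\begin{theorem}\label{thm:ratio}
There is an $\eps>0$ such that
$$\frac{B_3(n+1)}{B_3(n)}=3+O(n^{-\eps}).$$
\end{theorem}

\noindent
We do not prove the analog of Theorem \ref{thm:ratio} for $d\geq 4$, and we do not compute the constants in Theorems \ref{thm:fiber} and \ref{thm:depth}.

\subsection{Volumes of twist tori}
The B\"ottcher arguments of the critical orbits give each generic fiber a flat volume form (\S\ref{tori}). We count the tori by comparing the volume of the whole fiber with that of a single torus.

\begin{theorem}\label{thm:volume}
The volume of a generic fiber $\cG^{-1}(h)$ is a constant, depending only on $d$, times $d^{\,l_2+\cdots+l_{d-1}}$. At least half of this volume lies in tori of volume $\asymp W(h)$.
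\end{theorem}

Two deformations used in \cite{DP1} drive the proof. Pushing critical values along external rays shows that their angles are independent and uniformly distributed on every generic fiber. Twisting shows that the volume of a torus is governed by the degrees of iterates of $f$ on level curves of $G_f$. These degrees double at each return to a critical point. For random angles, a return of depth $k$ takes time exponential in $k$, and this produces the iterated logarithm.

Several ingredients have antecedents. External angles were used as coordinates on the shift locus by Goldberg \cite{Go} and Kiwi \cite{Ki}. The link between degrees of annuli and periods of the twist deformation comes from \cite{BH2}, \cite[Lemma 5.2]{DP1} and \cite{DP3}. Recurrence of random itineraries was studied by Smirnov for quadratic polynomials \cite{Sm}, and by Dujardin in the cubic escape locus \cite{Du}.

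\bigskip\section{External angles}\label{sec:angles}

In this section we show that the number of polynomials with prescribed critical heights and angles does not depend on the heights. Throughout, $d\geq 3$, $m=d-1$ and $\T=\R/\Z$. Arguments of complex numbers are taken in $\T$. The letter $C$ denotes constants depending only on $d$.

\subsection{Rays and saddles}
Let $\cS_d^\times$ be the $m$-dimensional complex manifold of monic centered polynomials in the shift locus with labeled critical points $c_1,\ldots,c_m$. Put $v_i=f(c_i)$. The map
$$\cG=(G_f(c_1),\ldots,G_f(c_m)):\cS_d^\times\to(0,\infty)^m$$
is continuous and proper \cite[Lemma 2.1]{DP1}. We write $G=G_f$ when $f$ is understood.

Let $\phi_f$ be the B\"ottcher coordinate, defined above the highest critical point. A \emph{saddle} is a critical point of $G$ in $X(f)$, that is, a point $z$ with $f^a(z)=c_j$ for some $j$ and some $a\geq 0$. The \emph{ray} of angle $\beta$ is the descending gradient line of $G$ on which $\arg\phi_f=\beta$ near infinity. It stops if it runs into a saddle.

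For $q$ large enough, the functions
$$\Psi_i^q(f)=\phi_f(f^q(v_i))$$
are defined and holomorphic near a given point of $\cS_d^\times$. The next lemma is a local form of the pushing deformation of \cite{DP2} and \cite[\S6.2]{DP1}.

\begin{lemma}\label{coordinates}
Suppose that $f\in\cS_d^\times$ has distinct critical points and that no $v_i$ is a saddle. Then $\Psi_1^{q_1},\ldots,\Psi_m^{q_m}$ are local coordinates at $f$, for any exponents for which they are defined. If $G_f(c_m)<s$, then every nearby $g$ with the same first $m-1$ coordinates is conformally conjugate to $f$ above height $s$, by a map equal to $\phi_g^{-1}\circ\phi_f$ near infinity.
\end{lemma}

\proof
Increasing $q_i$ replaces the $i$-th function by a power, so we may take all $q_i$ equal to a large $q$. Choose small disks $D_i\ni v_i$, and let $U_i$ be the component of $f^{-1}(D_i)$ containing $c_i$. By hypothesis we can arrange that the $U_i$ are disjoint and that the sets $f^a(D_i)$, $a\geq 0$, miss all of them. Let $b_i$ be a smooth function with compact support in $D_i$, equal to $1$ near $v_i$. For small $u\in\C^m$, set
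$$\tilde f_u=f+u_i\,(b_i\circ f)\ \text{ on }U_i,\qquad \tilde f_u=f\ \text{ elsewhere}.$$
This map is quasiregular, and each of its orbits enters $\bigcup U_i$ at most once. It therefore has an invariant Beltrami coefficient of norm $<1$, holomorphic in $u$ and supported on the backward orbit of $\bigcup U_i$.

Let $\psi_u(z)=z+O(1/z)$ solve the Beltrami equation. Then $f_u=\psi_u\circ\tilde f_u\circ\psi_u^{-1}$ is a holomorphic family in $\cS_d^\times$ with critical values $\psi_u(v_i+u_i)$, and $\phi_{f_u}\circ\psi_u=\phi_f$ near infinity. Hence
$$\Psi_i^q(f_u)=\phi_f(f^q(v_i+u_i)).$$
The right side has nonzero derivative at $u_i=0$, because $v_i$ is not a saddle. This proves the first claim, and shows that the $f_u$ fill a neighborhood of $f$. For the second claim, choose $U_m\subset\{G<s\}$ and $u_1=\cdots=u_{m-1}=0$. Then $\psi_u$ is the required conjugacy.
\qed

\subsection{Pushing along rays}
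Call $\theta\in\T^m$ \emph{nonresonant} if $d^a\theta_i\neq d^b\theta_j$ whenever $a,b\geq 0$ and $(a,i)\neq(b,j)$. Almost every $\theta$ is nonresonant. Let $E_\theta$ be the set of $f\in\cS_d^\times$ such that $v_i$ lies on the ray of angle $\theta_i$ for every $i$.

\begin{lemma}\label{nonresonant}
Let $\theta$ be nonresonant, and suppose $\arg\Psi_i^q(f)=d^q\theta_i$ for all $i$ and all large $q$. Then $f$ satisfies the hypotheses of Lemma \ref{coordinates}, the rays of angles $\theta_i$ run into no saddle, and each $v_i$ lies on some ray.
\end{lemma}

\proof
The $v_i$ are distinct, so the $c_i$ are distinct. If $f^a(z)=c_j$, then for large $q$ the argument of $\phi_f(f^q(z))$ is $d^{q-a-1}\theta_j$, which differs from $d^q\theta_i$. On the other hand, this argument equals $d^q\theta_i$ if $z=v_i$, if $z$ is the upper end of the ascending gradient line from $v_i$, or if $z$ is the lower end of the ray of angle $\theta_i$. So none of these points is a saddle.
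\qed

\begin{prop}\label{pushing}
There is an integer $\kappa\geq 1$, depending only on $d$, such that
$$\cG:E_\theta\to(0,\infty)^m$$
is a trivial covering of degree $\kappa$ for every nonresonant $\theta$.
\end{prop}

\proof
Let $f_0$ lie in the closure of $E_\theta$ in $\cS_d^\times$. Then Lemma \ref{nonresonant} applies to $f_0$. So for $f$ near $f_0$, the ray of angle $\theta_i$ reaches height $G_f(v_i)$ at a point $z_i(f)$ that depends continuously on $f$. We have $f\in E_\theta$ if and only if $z_i(f)=v_i$ for all $i$. Thus $E_\theta$ is closed, and $\cG|E_\theta$ is proper.

Now let $f_0\in E_\theta$ and fix a large $q$. For $f$ near $f_0$, the iterate $f^q$ is injective on a fixed neighborhood of $v_i(f_0)$. Hence $E_\theta$ is given near $f_0$ by the equations $\arg\Psi_i^q=d^q\theta_i$. Since $G_f(c_i)=d^{-q-1}\log|\Psi_i^q|$, Lemma \ref{coordinates} shows that $\cG|E_\theta$ is a local homeomorphism. It is therefore a finite covering, and it is trivial because the base is contractible.

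We compute the degree over $(1,\ldots,1)$. On the nonempty open set where every $v_i$ is higher than every $c_j$, the map $(\Psi_1^0,\ldots,\Psi_m^0)$ is holomorphic and proper to the connected domain
$$\{w\in\C^m:\ d\log|w_i|>\log|w_j|>0\text{ for all }i,j\};$$
see \cite[\S2.3]{DP1}. Let $\kappa$ be its degree. The points of $E_\theta$ over $(1,\ldots,1)$ are the preimages of $(e^{d+2\pi i\theta_j})_j$, and this is a regular value by Lemmas \ref{coordinates} and \ref{nonresonant}. So there are $\kappa$ of them.
\qed

\bigskip\section{Twist tori}\label{sec:twist}

In this section we express $N(h)$ as an average over the fiber, and we give one sufficient and one necessary condition for a twist to close up. Fix a generic $h$, and let $F_h\subset\cS_d^\times$ be the fiber of $\cG$ over $h$. For $f\in F_h$ no critical orbit hits a critical point, so Lemma \ref{coordinates} applies and all saddles are nondegenerate.

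\subsection{Leaves and disks}
Away from the saddles, $X(f)$ has \emph{flat coordinates} $(s,\vartheta)$, where $s=G$ and $s+2\pi i\vartheta$ is holomorphic. The function $\vartheta$ is defined up to an additive constant, and $f$ multiplies these coordinates by $d$.

A \emph{leaf} is a component of a level set $\{G=s\}$, $s>0$. It is \emph{singular} if it contains a saddle, and \emph{regular} otherwise. A singular leaf has \emph{type} $i$ if it contains an iterated preimage of $c_i$. Its height is then $d^{-p}h_i$ for some $p\geq0$, so its type is unique. The set $\{G=1\}$ is a single leaf through $c_1$, so every leaf of height $d^{-p}$ is singular of type 1.

The complement in $X(f)$ of the singular leaves is a union of \emph{annuli}. All leaves $\gamma$ of an annulus $A$ have the same length in the coordinate $\vartheta$, which we denote by $|\gamma|$ or $|A|$.

A \emph{disk of height $s$} is a component of $\{G<s\}$. Its \emph{depth} is the least $k\geq 0$ with $d^ks>1$. By the maximum principle, each disk is a Jordan domain, and the closures of two disks of height $s$ share at most one point. The shared points are exactly the saddles of height $s$.

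The map $f$ sends a disk $P$ properly onto a disk, with degree one more than the number of critical points in $P$. If $P$ has depth $k$ and is bounded by a regular leaf $\gamma$, then
\begin{equation}\label{length}
|\gamma|=d^{-q}\deg(f^q|P)\qquad\text{for all }q\geq k.
\end{equation}

\subsection{The volume of a torus}\label{tori}
Put $\Phi_i=\Psi_i^{l_i}$. By Lemma \ref{coordinates} and the compactness of $F_h$, the map
$$\arg\Phi=(\arg\Phi_1,\ldots,\arg\Phi_m):F_h\to\T^m$$
is a finite covering. We give $F_h$ the pullback of Haar measure. Conjugation by a $(d-1)$-th root of unity $\zeta$ multiplies every $\Phi_i$ by $\zeta$. These conjugations therefore act freely and preserve volume, and the quotient of $F_h$ is the fiber of $\cG$ in $\MP_d$.

We recall the twist deformation \cite{McS, DP1} in a convenient form. A \emph{shear function} is a smooth $\eta:(0,\infty)\to\R$ satisfying $\eta(d\cdot s)=d\cdot\eta(s)$. An \emph{$\eta$-shear} is a height-preserving homeomorphism given in flat coordinates by
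$$(s,\vartheta)\mapsto(s,\ \vartheta+\eta(s)+\mathrm{const}).$$
Since $\eta'$ is bounded and $\eta'(d\cdot s)=\eta'(s)$, this formula defines an $f$-invariant Beltrami coefficient of norm $<1$ on $X(f)$. Extending it by zero and straightening, we get a polynomial $f_\eta\in F_h$ and a conjugacy $\chi_\eta$ from $f$ to $f_\eta$ that is an $\eta$-shear on $X(f)$. We normalize $\chi_\eta$ so that in B\"ottcher coordinates it reads $w\mapsto w\,e^{2\pi i\eta(\log|w|)}$. Then
$$\arg\Phi(f_\eta)=\arg\Phi(f)+t(\eta),\qquad\text{where } t_i(\eta)=\eta(d^{\,l_i+1}h_i).$$

The path $u\mapsto f_{u\eta}$ lifts a straight line in $\T^m$. So $f_\eta$ depends only on $t=t(\eta)$, and we also denote it by $f_t$. Every $t\in\R^m$ occurs, since $h$ is generic. The torus through $f$ in $\MP_d$ is thus $\R^m/\Lambda(f)$, where
$$\Lambda(f)=\{t: f_t\text{ is affinely conjugate to }f\}$$
is a lattice contained in $\frac1{d-1}\Z^m$. Let $\tau(f)$ be the volume of this torus.

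Let $\Prob$ be the volume on $F_h$, normalized to have mass one, and let $\E$ denote the corresponding expectation.

\begin{prop}\label{formula}
The volume of $F_h$ is $\kappa\, d^{\,l_1+\cdots+l_m}$. Almost every $f\in F_h$ lies in $E_\theta$ for a unique nonresonant $\theta=\theta(f)$, and $\theta$ is uniformly distributed on $\T^m$ under $\Prob$. Moreover,
\begin{equation}\label{count}
N(h)=\frac{\kappa}{d-1}\;d^{\,l_1+\cdots+l_m}\;\E\Big[\frac1\tau\Big].
\end{equation}
\end{prop}

\proof
Let $\omega\in\T^m$ be nonresonant. By Lemma \ref{nonresonant}, the fiber of $\arg\Phi$ over $\omega$ is the disjoint union of the sets $F_h\cap E_\theta$, taken over the $d^{\,l_1+\cdots+l_m}$ solutions $\theta$ of the equations $d^{\,l_i}\theta_i=\omega_i$. These solutions are nonresonant, so each set has $\kappa$ points by Proposition \ref{pushing}. Integrating over $\omega$ gives the first two claims. For the last, the integral of $1/\tau$ over each torus in $\MP_d$ equals $1$, and $F_h$ covers the union of these tori with degree $d-1$.
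\qed

\subsection{When a twist closes up}

\begin{lemma}\label{criterion}
We have $t(\eta)\in\Lambda(f)$ if and only if some $\eta$-shear $H:X(f)\to X(f)$ commutes with $f$. Such an $H$ fixes every point of every critical orbit.
\end{lemma}

\proof
If $t(\eta)\in\Lambda(f)$, compose $\chi_\eta$ with an affine conjugacy. Conversely, given $H$, the map $\chi_\eta\circ H^{-1}$ is a conformal conjugacy between the basins of $f$ and $f_\eta$. Polynomials in the shift locus with conformally conjugate basins are affinely conjugate \cite[Theorem 1.1]{DP2}. Finally, $H$ permutes the critical points and preserves their heights, which are distinct.
\qed

\medskip
Let $R_\eta$ be the map that rotates each regular leaf of height $s$ through the distance $\eta(s)$. It commutes with $f$, but in general it does not extend continuously across the singular leaves.

\begin{lemma}\label{sufficient}
Suppose that $\eta(s)\in|A|\,\Z$ whenever an annulus $A$ abuts a singular leaf of height $s$. Then $t(\eta)\in\Lambda(f)$.
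\end{lemma}

\proof
The hypothesis depends only on $t(\eta)$, so we may assume that $\eta$ is constant near each height $d^{\,p}h_i$, $p\in\Z$. Then $R_\eta$ is the identity near each singular leaf. It therefore extends to an $\eta$-shear of $X(f)$ commuting with $f$.
\qed

\begin{lemma}\label{necessary}
Let $H$ be an $\eta$-shear of $X(f)$ commuting with $f$. Suppose that every disk of height $s_0$ meets a critical orbit. Then $H$ is the identity on every singular leaf of height at least $s_0$. Consequently,
$$\eta(s^+)-\eta(s^-)\in|A|\,\Z$$
for every annulus $A$ whose boundary heights satisfy $s_0\leq s^-<s^+<\infty$.
\end{lemma}

\proof
Let $s\geq s_0$. Every disk of height $s$ contains a disk of height $s_0$, and so contains a fixed point of $H$. Thus $H$ preserves each disk of height $s$. A saddle of height $s$ is the only point common to the closures of two such disks, so it is fixed.

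A singular leaf is a union of boundaries of disks, and each of these boundaries contains a saddle. On each of them $H$ preserves length and orientation and has a fixed point, so it is the identity. Finally, $H$ rotates the leaves of $A$ through the distance $\eta(s)+\mathrm{const}$, and this rotation is trivial at both ends of $A$.
\qed

\bigskip\section{Random angles}\label{sec:random}

In this section we show that, for most $\theta$, critical orbits return to deep critical disks neither too soon nor too late. We write $n=l_m$ and $\rho=(d-1)/d$.

\subsection{Itineraries}
Let $\theta$ be nonresonant. A \emph{cut} is a partition of $\T$ into two arcs by two of the $d$ solutions of $d\cdot x=\theta_1$. Consider triples $(i,i',j)$ with $2\leq i,i'\leq m$ and $j\geq 0$, excluding those with $i=i'$ and $j=0$. Let $L(i,i',j)$ be the supremum of those $k$ for which, for some cut, the angles $d^{\,j+p}\theta_i$ and $d^{\,p}\theta_{i'}$ lie in the same arc for all $0\leq p<k$.

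\begin{lemma}\label{match}
We have $\Prob(L(i,i',j)\geq k)\leq C\rho^k$. If $f\in F_h\cap E_\theta$ and a disk of depth $k\geq1$ contains both $f^j(c_i)$ and $c_{i'}$, then $L(i,i',j)\geq k-1$.
\end{lemma}

\proof
Fix $\theta_1$ and one of the $\binom d2$ cuts. Each arc $I$ of the cut is a union of intervals that multiplication by $d$ maps onto the whole circle. So the set $\{x\in I: d\cdot x\in Y\}$ has measure $|I|\,|Y|$ for every Borel set $Y$. It follows that the arcs visited by the angles $d^{\,p}\theta_i$, for $p\geq 0$ and $i\geq 2$, are independent random symbols, and that each value has probability at most $\rho$. Reveal the symbols of $\theta_i$ in order, after those of $\theta_{i'}$ if $i'\neq i$. A match of length $k$ prescribes $k$ symbols in terms of symbols revealed earlier, so it has probability at most $\rho^k$.

For the second claim, two rays run into $c_1$, and their angles form a cut. Together with $c_1$, these rays separate the plane and lie in $\{G\geq 1\}$. So every disk of positive depth lies on one side of them. For $0\leq p\leq k-2$, the image of the given disk under $f^{p+1}$ has positive depth. It contains $f^{j+p}(v_i)$ and $f^p(v_{i'})$, which lie on the rays of angles $d^{\,j+p}\theta_i$ and $d^{\,p}\theta_{i'}$.
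\qed

\medskip
Note that $c_1$ lies in no disk of positive depth, so nothing is lost by assuming $i,i'\geq 2$.

\subsection{Typical angles}
Define $\alpha>0$ by $\rho^\alpha=1/4$. For an integer $K\geq 1$, we call a nonresonant $\theta$ \emph{$K$-typical} if the following hold.
\begin{itemize}
\item[(T1)] $L(i,i',j)<K+\alpha\log_2(1+j)$ for all triples.
\item[(T2)] $L(i,i',j)<l_i-j-1$ whenever $1\leq j\leq l_i-K-1$.
\item[(T3)] For every $k\geq K$, the angles $d^{\,j}\theta_m$ with $0\leq j<d^{2k}$ meet every $d$-adic interval of length $d^{-k}$.
\end{itemize}
These conditions become weaker as $K$ increases.

\begin{lemma}\label{tail}
The probability that $\theta$ is not $K$-typical is at most $C\rho^K$, uniformly in $h$.
\end{lemma}

\proof
By Lemma \ref{match}, (T1) fails with probability at most $C\rho^K\sum_j(1+j)^{-2}$, and (T2) fails with probability at most $C\sum_{k\geq K}\rho^k$. For (T3), split the base $d$ digits of $\theta_m$ into consecutive blocks of length $k$. These blocks are independent, so a given interval is missed with probability at most $(1-d^{-k})^{d^{2k}/k}$. Hence (T3) fails with probability at most $\sum_{k\geq K}d^k\exp(-d^k/k)$.
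\qed

\begin{lemma}\label{returns}
Let $\theta$ be $K$-typical and let $f\in F_h\cap E_\theta$.
\begin{enumerate}
\item A disk of depth greater than $K$ contains at most one critical point.
\item Suppose that disks $P$ and $f^j(P)$, $j\geq1$, both contain critical points and have depths $k$ and $k'\geq 2K+2$. Then $k\geq 2^{k'/(2\alpha)}$.
\item For $i\geq2$, let $P_i\ni c_i$ be a disk of height slightly greater than $h_i$. Then $f^j(P_i)$ contains no critical point for $1\leq j\leq l_i-K-1$.
\item If $k\geq K$ and $d^{13k}\leq n$, then every disk of height $d^{-k}$ contains $f^j(c_m)$ for some $j$ with $1\leq j\leq d^{13k}-k$.
\end{enumerate}
\end{lemma}

\proof
Parts (1)--(3) use Lemma \ref{match}. Part (1) is (T1) with $j=0$. In (2) we have $1+j\leq k$, so (T1) gives
$$k'/2\leq k'-1-K<\alpha\log_2k.$$
Part (3) follows from (T2), since $f^j(P_i)$ has depth $l_i-j$.

For (4), let $Q$ be a disk of height $d^{-k}$. The angles of the rays that enter $Q$ form a set whose measure is the length of a leaf just inside $\partial Q$. By \eqref{length}, this is at least $d^{-k-1}$. There are at most $m(1+d+\cdots+d^k)<d^{k+1}$ saddles of height $\geq d^{-k}$, and at most two rays run into each. The angles of these rays divide $\T$ into fewer than $2d^{k+1}$ intervals, and all rays from one interval enter the same disk of height $d^{-k}$.

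So there is an interval of length at least $\frac12d^{-2k-2}$ all of whose rays enter $Q$. It contains a $d$-adic interval of length $d^{-2k-4}$. By (T3), it contains $d^{\,j-1}\theta_m$ for some $j$ with $1\leq j\leq d^{4k+8}$. The point $f^j(c_m)$ lies on the ray of this angle. Since $j+k+1\leq d^{13k}\leq n$, its height is less than $d^{\,j+1-n}\leq d^{-k}$. Thus it lies in $Q$.
\qed

\subsection{Iterated exponentials}

\begin{lemma}\label{tower}
Let $b>0$ and $g(x)=2^{bx}$. There are constants $x_0$ and $C_0$, depending only on $b$, such that for all $x\geq x_0$ and $r\geq 0$,
$$|\log^*g^r(x)-r-\log^*x|\leq C_0.$$
\end{lemma}

\proof
Let $e(x)=2^x$. For large $x$ we have $g(x)\geq x$, $\frac b2\,g(x)\geq e(\frac b2x)$ and $2b\,g(x)\leq e(2bx)$. By induction,
$$\tfrac b2\,g^r(x)\geq e^r(\tfrac b2x)\qquad\text{and}\qquad 2b\,g^r(x)\leq e^r(2bx).$$
Now $\log^*e(y)=1+\log^*y$ for $y>0$, and multiplying $y$ by a constant changes $\log^*y$ by a bounded amount.
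\qed

\bigskip\section{The volume of a typical torus}\label{sec:volume}

In this section we bound $\tau(f)$ from both sides and prove Theorems \ref{thm:fiber}, \ref{thm:depth} and \ref{thm:volume}. Put $\lambda_i=\log^*l_i$, so that $W(h)=\prod_{i=1}^m2^{\lambda_m-\lambda_i}$.

\subsection{The upper bound}

\begin{prop}\label{upper}
If $\theta(f)$ is $K$-typical, then $\tau(f)\leq C_K\,W(h)$, where $C_K$ depends only on $d$ and $K$.
\end{prop}

\proof
Let $\Gamma$ be a singular leaf of type $i$ and height $d^{-p}h_i$. Let $\gamma$ be a regular leaf very close to $\Gamma$, in an annulus abutting $\Gamma$, and let $P$ be the disk bounded by $\gamma$. Put $q=p+l_i+1$. A shear function $\eta$ takes the value $d^{-q}t_i(\eta)$ at the height of $\Gamma$. By \eqref{length}, the condition of Lemma \ref{sufficient} for this annulus says that $t_i(\eta)$ is a multiple of
$$\deg(f^q|P)=\deg(f^p|P)\cdot\deg(f^{\,l_i+1}|f^p(P)).$$

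If $i=1$, the second factor is at most $d$. If $i\geq2$, then $f^p(P)$ lies in the disk $P_i$ of Lemma \ref{returns}(3). So at most $K+2$ of the $l_i+1$ steps have degree greater than one. In both cases the second factor divides $(d!)^{K+2}$.

For the first factor, consider those disks $f^j(P)$, $0\leq j<p$, that contain a critical point. Their depths are distinct and lie between $\max(l_i,1)$ and $n$. Apply Lemma \ref{tower} to $g(x)=2^{x/(2\alpha)}$, and fix an integer $x_1\geq\max(x_0,2K+2)$. Fewer than $x_1$ of these disks have depth less than $x_1$. Suppose there are $r$ others. By Lemma \ref{returns}(1), $f$ has degree exactly 2 on each of them. If $r\geq1$, then Lemma \ref{returns}(2) gives
$$g^{r-1}(\max(l_i,x_1))\leq n.$$
Hence $r\leq\lambda_m-\lambda_i+C_0+1$, and the first factor divides $(d!)^{x_1}2^r$.

So there is an integer $D$, depending only on $d$ and $K$, such that $\deg(f^q|P)$ divides $D\,2^{\lambda_m-\lambda_i}$ for every choice of $\Gamma$ of type $i$ and of $\gamma$. By Lemma \ref{sufficient}, $\Lambda(f)$ contains the lattice $\bigoplus_iD\,2^{\lambda_m-\lambda_i}\,\Z$, whose covolume is $D^m\,W(h)$.
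\qed

\subsection{The lower bound}
Let $Q$ be a disk of height $d^{-k}$, with $k\geq 1$. The \emph{column} over $Q$ consists of the leaves that separate $Q$ from infinity and have heights in $[d^{-k},d^{-k+1}]$. There is one for each height, and the top and bottom leaves are singular of type 1. We say that the column has \emph{order} $r$ if the lengths of its regular leaves lie in $2^rd^{-k}\Z$. By \eqref{length}, every column has order $0$.

\begin{prop}\label{lower}
If $\theta(f)$ is $K$-typical, then $\tau(f)\geq W(h)/(CK^{m})$.
\end{prop}

\proof
Fix $i<m$. Apply Lemma \ref{tower} to $g(x)=d^{13x}$, taking $x_0$ to be an integer, and put $k_0=\max(l_i,K,x_0)$. Let $r=r_i$ be the largest integer $\geq 0$ with $g^{r+1}(k_0)\leq n$, or $r=0$ if there is none. In either case $g^{r+2}(k_0)>n$, so
\begin{equation}\label{r}
r_i\geq\lambda_m-\lambda_i-\log^*K-C.
\end{equation}
We claim that
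\begin{equation}\label{divisible}
(d-1)\,t_i\in2^{r_i}\Z\qquad\text{for all }t\in\Lambda(f).
\end{equation}
This is clear if $r=0$, so assume $r\geq 1$.

First choose a disk $Q_0$ of height $d^{-k_0}$ whose column contains a singular leaf of type $i$. If $i=1$, any disk of this height will do. If $i\geq2$, take a disk of height $d^{-l_i}$ enclosed by the leaf through $c_i$, and let $Q_0$ be a component of its preimage under $f^{k_0-l_i}$.

Suppose that $a<r$ and that we have a disk $Q_a$ of height $d^{-k_a}$, with $k_0\leq k_a\leq g^a(k_0)$, whose column has order $a$ and contains a singular leaf of type $i$. By Lemma \ref{returns}(4), we have $f^j(c_m)\in Q_a$ for some $j\geq1$ with $k_a+j\leq g(k_a)$. Let $Q_{a+1}$ be the component of $f^{-j}(Q_a)$ containing $c_m$, and put $k_{a+1}=k_a+j$. Then $f^j$ maps the column over $Q_{a+1}$ onto the column over $Q_a$. So the new column also contains a singular leaf of type $i$. Each of its regular leaves bounds a disk of depth $k_{a+1}>K$ containing $c_m$. By Lemma \ref{returns}(1), $f$ has degree 2 on this disk, so $f^j$ has even degree there. Thus the new column has order $a+1$.

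We arrive at a column of order $r$ over a disk of height $d^{-k}$, where $k=k_r$ satisfies $k\geq K$ and $g(k)\leq n$. Let $t=t(\eta)\in\Lambda(f)$. By Lemmas \ref{criterion} and \ref{returns}(4), we may apply Lemma \ref{necessary} with $s_0=d^{-k}$. Summing over the annuli of the column, we find that the values of $\eta$ at the heights of its singular leaves are all congruent modulo $2^rd^{-k}$. The values at the bottom leaf, the top leaf and the leaf of type $i$ (for $i\geq 2$) are
$$d^{-k-1}t_1,\qquad d^{-k}t_1,\qquad d^{-k-1}t_i.$$
So $(d-1)t_1$ and $t_i-t_1$ both lie in $2^r\Z$, which proves \eqref{divisible}.

Since also $(d-1)t_m\in\Z$ on $\Lambda(f)$, we get $\tau(f)\geq(d-1)^{-m}\prod_{i<m}2^{r_i}$. The proposition follows from \eqref{r} and the bound $2^{\log^*K}\leq2K$.
\qed

\subsection{Proof of Theorems \ref{thm:fiber} and \ref{thm:volume}}
Let $K(\theta)$ be the least $K$ for which $\theta$ is $K$-typical. By Lemma \ref{tail}, there is a $K_0$ depending only on $d$ with $\Prob(K(\theta)\leq K_0)\geq1/2$. On this event $\tau\asymp W(h)$, by Propositions \ref{upper} and \ref{lower}. Together with Proposition \ref{formula}, this proves Theorem \ref{thm:volume}.

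It also gives $\E[1/\tau]\geq1/(C\,W(h))$. In the other direction, Proposition \ref{lower} and Lemma \ref{tail} give
$$\E\Big[\frac1\tau\Big]\leq\frac{C\,\E[K(\theta)^m]}{W(h)}\leq\frac{C'}{W(h)},$$
with $C'$ depending only on $d$. Theorem \ref{thm:fiber} now follows from \eqref{count}.
\qed

\subsection{Proof of Theorem \ref{thm:depth}}
Call a component of the set of generic $h$ a \emph{chamber}. By \cite[Theorems 1.7 and 1.8]{DP1}, the normalized heights map each stable class onto one chamber, and the number of classes over a chamber is $N(h)$ for any $h$ in it. A chamber is determined by its levels and by the order of the numbers $d^{\,l_i}h_i$. So each vector of levels belongs to at least one and at most $(d-2)!$ chambers.

If $l_m=n$, then $W(h)\geq2^{\log^*n}$, with equality when $l_2=\cdots=l_m=n$. By Theorem \ref{thm:fiber}, this last case gives the lower bound for $B_d(n)$. Summing geometric series over $l_2,\ldots,l_{m-1}\leq n$ gives the upper bound.
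\qed

\bigskip\section{Degree 3}

In this section $d=3$, and we prove Theorem \ref{thm:ratio}. There is one chamber of each depth $n$, namely $3^{-n}<h_2<3^{1-n}$. We assume $n\geq2$.

\subsection{Factoring the volume}
For $f\in F_h$, let $\gamma$ be the leaf through $v_2$. It is regular and bounds a disk $P$ of depth $n-1$. Put
$$\delta(f)=\deg(f^{n-1}|P)=3^{n-1}|\gamma|.$$
Let $T(f)\geq1/2$ be the least positive first coordinate of a vector in $\Lambda(f)$. Fix a height $s$ with $h_2<s<3h_2$ that is not a power of 3.

\begin{lemma}\label{extend}
An $\eta$-shear $H$ of $\{G\geq s\}$ onto itself that commutes with $f$ and fixes $v_2$ extends to an $\eta$-shear of $X(f)$ commuting with $f$.
\end{lemma}

\proof
Let $Q$ be a disk of height $s$, and let $Q'$ be the disk bounded by $H(\partial Q)$. The degrees of $f$ on $Q$ and on $Q'$ agree. Either both are 1, or $Q=Q'$ and $f|Q$ is a double cover branched over $v_2$. Filling in the disks of height $s$, extend $H$ to a homeomorphism $\overline{f(Q)}\to\overline{f(Q')}$. Since $H$ fixes $v_2$, this homeomorphism lifts to one from $\overline Q$ to $\overline{Q'}$, and exactly one lift agrees with $H$ on $\partial Q$. Restricting the lifts to heights $\geq s/3$ extends $H$ to an $\eta$-shear of $\{G\geq s/3\}$. Now repeat; in all later steps the degrees equal 1.
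\qed

\begin{lemma}\label{factor}
A number $t_1$ is the first coordinate of a vector in $\Lambda(f)$ if and only if, for some $\eta$ with $\eta(3)=t_1$, there is an $\eta$-shear of $\{G\geq s\}$ onto itself that commutes with $f$ and preserves $\gamma$. Moreover,
$$\tau(f)=3\,T(f)\,\delta(f).$$
\end{lemma}

\proof
Let $\xi$ be a shear function that vanishes near the powers of 3, with $t(\xi)=(0,u)$. All singular leaves above height $h_2$ have type 1. So $R_\xi$ is a $\xi$-shear of $\{G>h_2\}$ commuting with $f$, and it rotates $\gamma$ through the distance $3^{-n}u$. A shear that preserves $\gamma$ can therefore be composed with some $R_\xi$ so as to fix $v_2$. The first claim now follows from Lemmas \ref{criterion} and \ref{extend}.

If $H$ is a $\xi$-shear of $X(f)$ commuting with $f$, then $H\circ R_\xi^{-1}$ is conformal on $\{G>h_2\}$, preserves heights and fixes $v_1$. So it is the identity. Together with Lemma \ref{extend}, this shows that $(0,u)\in\Lambda(f)$ if and only if $R_\xi$ fixes $v_2$, that is, if and only if $u\in3\delta\Z$. Hence the covolume of $\Lambda(f)$ is $T\cdot3\delta$.
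\qed

\subsection{Pushing down one level}
Let $F_n$ be the fiber with $h_2=(2-1/n)\,3^{-n}$, and let $h_2'$ be the corresponding height for $F_{n+1}$. Then $h_2<3h_2'<3^{1-n}<3h_2$. We fix $s\in(h_2,3h_2')$, which is admissible above for both fibers.

Given $f\in F_n\cap E_\theta$ with $\theta$ nonresonant, lower $v_2$ along its sheet of the covering in Proposition \ref{pushing}. This produces $f'\in F_{n+1}\cap E_\theta$. The map $f\mapsto f'$ is a continuous bijection between sets of full measure, and it preserves $\theta$, so it preserves $\Prob$.

By Lemma \ref{coordinates}, $f$ and $f'$ are conformally conjugate above height $h_2$, and we identify them there. The critical value $v_2'$ of $f'$ is then the point of height $3h_2'$ on the gradient line below $v_2$.

\begin{lemma}\label{average}
$\displaystyle\E\Big[\frac1{T(f)\,\delta(f')}\Big]=\E\Big[\frac{\delta(f)+1}{3\,T(f)\,\delta(f)}\Big]$.
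\end{lemma}

\proof
The flow $f\mapsto f_{(0,u)}$ preserves $\Prob$, $T$ and $\tau$, hence also $\delta$. The map $\chi_\xi\circ R_\xi^{-1}$ identifies $f$ with $f_{(0,u)}$ above height $h_2$, and under this identification the critical value of $f_{(0,u)}$ is $R_\xi(v_2)$. As $u$ runs through $[0,3\delta]$, this point travels once around $\gamma$ at constant speed.

The saddles in $P$ of height greater than $3h_2'$ are the $\delta$ preimages of $c_1$ under $f^{n-1}$. So $P$ contains exactly $\delta+1$ leaves $\gamma'$ of height $3h_2'$. The pushed critical value lies on a given $\gamma'$ for a fraction $|\gamma'|/|\gamma|$ of the values of $u$, and then $\delta(f')=3^n|\gamma'|$. Thus the average of $1/\delta(f')$ along the orbit is
$$\sum_{\gamma'}\frac{|\gamma'|}{|\gamma|}\cdot\frac1{3^n|\gamma'|}=\frac{\delta+1}{3\delta}.$$
Averaging over the orbits proves the lemma.
\qed

\begin{lemma}\label{stable}
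There is an $\eps_0>0$ such that $\Prob\big(T(f')\neq T(f)\big)=O(n^{-\eps_0})$.
\end{lemma}

\proof
Let $n$ be large, and let $k$ be the largest integer with $3^{13k}\leq n$. By Lemma \ref{tail}, it suffices to show that $T(f')=T(f)$ when $\theta$ is $k$-typical for $F_n$.

A shear that preserves the leaf through $v_2'$ also preserves the leaf $\gamma$ surrounding it. So by Lemma \ref{factor}, $T(f')$ is a multiple of $T(f)$.

Conversely, let $H$ be a shear of $X(f)$ commuting with $f$. By Lemmas \ref{necessary} and \ref{returns}(4), $H$ is the identity on $\{G=3^{-k}\}$. By Lemma \ref{returns}(3), $f^{n-k-1}$ is injective on $P$. It maps $\Gamma=P\cap\{G=3^{1-n}\}$ into $\{G=3^{-k}\}$. Since $H$ preserves $P\cap X(f)$ and commutes with $f$, it is the identity on $\Gamma$. Hence it preserves each leaf of height $3h_2'$ in $P$, including the one through $v_2'$. By Lemma \ref{factor} applied to $f'$, $T(f)$ is a multiple of $T(f')$.
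\qed

\subsection{Proof of Theorem \ref{thm:ratio}}
Taking expectations over $F_n$, put
$$a_n=\E\Big[\frac1{T\delta}\Big],\qquad b_n=\E\Big[\frac1T\Big].$$
By \eqref{count} and Lemma \ref{factor}, $B_3(n)=\kappa\,3^na_n/6$. Both integrands are bounded by 2, so Lemmas \ref{average} and \ref{stable} give
$$a_{n+1}=\tfrac13(a_n+b_n)+O(n^{-\eps_0}),\qquad b_{n+1}=b_n+O(n^{-\eps_0}).$$
The difference $e_n=a_n-b_n/2$ therefore satisfies $e_{n+1}=e_n/3+O(n^{-\eps_0})$, whence $e_n=O(n^{-\eps_0})$. It follows that $a_{n+1}-a_n=O(n^{-\eps_0})$. By Theorem \ref{thm:depth}, $a_n\asymp2^{-\log^*n}$. Thus
$$\frac{B_3(n+1)}{B_3(n)}=\frac{3\,a_{n+1}}{a_n}=3+O\big(n^{-\eps_0}\,2^{\log^*n}\big),$$
and the theorem holds for any $\eps<\eps_0$.
\qed

\bigskip

\end{document}
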